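\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}[section]
\numberwithin{equation}{section}
\def\im{\mathrm{i}}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\HH{\mathbb{H}}
\def\Ai{\operatorname{Ai}}
\def\Bi{\operatorname{Bi}}

\begin{document}

\title[Enveloping expansions of cylinder and Airy zeros]{A short proof of the enveloping property\\ for the real zeros of the cylinder and Airy functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nemes showed that the classical asymptotic series for the real zeros of the cylinder functions of order $|\nu|<\frac12$ and of the Airy functions are enveloping, as conjectured by Elbert and Laforgia and by Fabijonas and Olver. We give a short proof of his theorems, including the error bounds in the complex plane and the companion result for the phase function. Hankel's integral shows that the deviation of the phase from a linear function maps the right half-plane into itself. A contraction argument passes this property to the inverse of the phase, and a geometric mean passes it to the Airy zeros. The error bounds then follow from Herglotz's representation. No boundary values, contour integrals or complex asymptotics are needed.
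\end{abstract}

\maketitle

\section{Introduction}

For real $\nu$ and $0\le\alpha<1$, consider the cylinder function
\[
\mathscr{C}_\nu(z,\alpha)=J_\nu(z)\cos(\pi\alpha)+Y_\nu(z)\sin(\pi\alpha).
\]
We list its positive zeros in increasing order as $j_{\nu,\kappa}$, where $\kappa$ runs through the numbers $k+\alpha$, $k\in\mathbb Z$, that exceed $\frac12(|\nu|-\nu)$. With $\beta_{\nu,\kappa}=(\kappa+\frac12\nu-\frac14)\pi$, McMahon's expansion \cite{McMahon} reads
\begin{equation}\label{McM}
j_{\nu,\kappa}\sim\beta_{\nu,\kappa}+\sum_{n=1}^\infty\frac{c_n(\nu)}{\beta_{\nu,\kappa}^{2n-1}}
=\beta_{\nu,\kappa}-\frac{4\nu^2-1}{8\beta_{\nu,\kappa}}-\cdots,\qquad k\to+\infty.
\end{equation}
For $\alpha=0$ and $|\nu|<\frac12$, the first partial sum is a lower bound by work of Schafheitlin and Watson \cite[\S15.33]{Watson}. F\"orster and Petras \cite{FP} showed that the second is an upper bound and the third a lower bound; see also Hethcote \cite{Hethcote}. Elbert and Laforgia \cite{EL} predicted that the pattern continues.

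\begin{conjecture}\label{conj1}
If $|\nu|<\frac12$, the partial sums of \eqref{McM} lie alternately below and above $j_{\nu,\kappa}$.
\end{conjecture}

Nemes \cite{Nemes} observed that this can fail when $\beta_{\nu,\kappa}<0$, and established it in the following form.

\begin{theorem}[Nemes]\label{cyl}
Let $|\nu|<\frac12$ and $\beta_{\nu,\kappa}>0$. Then $(-1)^nc_n(\nu)<0$ for all $n\ge1$. For every $N\ge1$, the error made by keeping only the terms with $n<N$ in \eqref{McM} has the sign of the term with $n=N$ and is no larger in modulus.
\end{theorem}

There is a parallel question for
\[
\mathscr{A}(z,\alpha)=\Ai(z)\cos(\pi\alpha)+\Bi(z)\sin(\pi\alpha).
\]
We list the negative zeros of this function in decreasing order as $a_\kappa$, where $\kappa$ now runs through the numbers $k-\alpha$, $k\in\mathbb Z$, that exceed $\frac16$. With $\gamma_\kappa=\frac38\pi(4\kappa-1)$, one has \cite{FO,GS}
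\begin{equation}\label{Airy}
a_\kappa\sim-\gamma_\kappa^{2/3}\bigg(1+\sum_{n=1}^\infty\frac{T_n}{\gamma_\kappa^{2n}}\bigg)
=-\gamma_\kappa^{2/3}\bigg(1+\frac{5}{48\gamma_\kappa^2}-\frac{5}{36\gamma_\kappa^4}+\cdots\bigg),\qquad k\to+\infty.
\end{equation}
For $\Ai$ and $\Bi$ themselves, Pittaluga and Sacripante \cite{PS} bounded each of the first five errors by the next term of the series. Fabijonas and Olver \cite{FO} proposed the general statement.

\begin{conjecture}\label{conj2}
If $\alpha=0$ or $\alpha=\frac12$, every truncation error of \eqref{Airy} lies between zero and the first omitted term.
\end{conjecture}

This was also settled in \cite{Nemes}, for all $\alpha$.

\begin{theorem}[Nemes]\label{airy}
Let $\gamma_\kappa>0$. Then $(-1)^nT_n<0$ for all $n\ge1$. For every $N\ge1$, the error made by keeping only the terms with $n<N$ in \eqref{Airy} has the sign of the term with $n=N$ and is no larger in modulus.
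\end{theorem}

Our purpose is to give a simpler proof of these theorems and of the stronger, complex-variable results from which Nemes derived them. His is the only earlier proof known to us. (The later error bounds of Dunster \cite{Dunster} concern a different, uniform approximation.) We keep two of his ideas: the zeros are interpolated by the inverse of the phase function, and the remainders are written as Stieltjes integrals.

Nemes reaches these integrals through the boundary of the right half-plane. He continues the phase to the imaginary axis using results on the zeros of $K_\nu$, determines the image of that axis, and inverts the phase by a boundary correspondence theorem. He then proves asymptotic estimates in the closed half-plane to justify a contour integration for each function. We stay in the open half-plane and replace these steps by one inequality, read off from Hankel's integral, together with two textbook facts: the Schwarz--Pick lemma and Herglotz's representation.

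Section \ref{S2} contains the statements, Sections \ref{S3}--\ref{S5} the proofs, and Section \ref{S6} some comments. The algebraic properties of the coefficients are checked in Appendix \ref{App}.

\section{Main results}\label{S2}

We first recall the real-variable setting of \cite{Nemes}; see also \cite[\S10.18]{DLMF}. For $x>0$, write
\[
H^{(1)}_\nu(x)=J_\nu(x)+\im Y_\nu(x)=M_\nu(x)\e^{\im\theta_\nu(x)},
\]
with $M_\nu>0$ and $\theta_\nu$ real and continuous. The phase is normalised by $\theta_\nu(0+)=-\frac\pi2$ and $\theta_{-\nu}=\theta_\nu+\pi\nu$ for $\nu\ge0$. Thus
\[
\Theta_\nu(x)=\theta_\nu(x)+\left(\tfrac12\nu+\tfrac14\right)\pi
\]
is even in $\nu$, and $\Theta_\nu(0+)=(\frac12|\nu|-\frac14)\pi$. By \cite[Eqs.~10.18.8 and 10.18.18]{DLMF},
\begin{equation}\label{classical}
\Theta_\nu'(x)=\frac{2}{\pi xM_\nu^2(x)}>0,\qquad
\Theta_\nu(x)\sim x+\sum_{n=1}^\infty\frac{t_n(\nu)}{x^{2n-1}}\quad(x\to+\infty).
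\end{equation}
Hence $\Theta_\nu$ has a positive increasing inverse $X_\nu(w)$, defined for $w>(\frac12|\nu|-\frac14)\pi$. For $w>-\frac\pi8$, put
\[
T(w)=\left(\tfrac32X_{1/3}\left(\tfrac23w\right)\right)^{2/3}.
\]
Powers, logarithms and arguments have their principal values throughout.

These functions interpolate the zeros. Indeed, with $\zeta=\frac23x^{3/2}$, we have
\[
\Ai(-x)-\im\Bi(-x)=\sqrt{x/3}\,\e^{\pi\im/6}H^{(1)}_{1/3}(\zeta)
\]
by \cite[Eqs.~9.6.6 and 9.6.8]{DLMF}, and therefore
\[
\mathscr{C}_\nu(x,\alpha)=M_\nu(x)\cos(\theta_\nu(x)-\pi\alpha),\qquad
\mathscr{A}(-x,\alpha)=\sqrt{x/3}\,M_{1/3}(\zeta)\cos\left(\theta_{1/3}(\zeta)+\pi\alpha+\tfrac\pi6\right).
\]
The cosines vanish exactly when $\Theta_\nu(x)=\beta_{\nu,\kappa}$ and $\Theta_{1/3}(\zeta)=\frac23\gamma_\kappa$, respectively. The restrictions on $\kappa$ say that these values lie in the range of the corresponding function $\Theta$. Consequently,
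\begin{equation}\label{zeros}
j_{\nu,\kappa}=X_\nu(\beta_{\nu,\kappa}),\qquad a_\kappa=-T(\gamma_\kappa).
\end{equation}
Reverting the odd series in \eqref{classical} by successive substitution \cite[Ch.~1, \S8]{Olver} gives another odd series. So, as $w\to+\infty$ through real values,
\begin{equation}\label{realasymp}
X_\nu(w)\sim w+\sum_{n=1}^\infty\frac{c_n(\nu)}{w^{2n-1}},\qquad
w^{1/3}T(w)\sim w+\sum_{n=1}^\infty\frac{T_n}{w^{2n-1}}.
\end{equation}
By \eqref{zeros}, the coefficients are those of \eqref{McM} and \eqref{Airy}.

The three main results have a common form. Let $\HH=\{z:\Re z>0\}$, and for $z\in\HH$ set
\[
\sigma(z)=\begin{cases}1&\text{if }|\arg z|\le\frac\pi4,\\ |\csc(2\arg z)|&\text{if }\frac\pi4<|\arg z|<\frac\pi2.\end{cases}
\]
We say that a series $\sum_{n\ge1}g_nz^{1-2n}$ with real coefficients \emph{envelops $g$ in $\HH$} if, for every $N\ge1$, the remainder $R_N(z)=g(z)-\sum_{n=1}^{N-1}g_nz^{1-2n}$ satisfies
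\[
|R_N(z)|\le\frac{|g_N|}{|z|^{2N-1}}\,\sigma(z)\qquad(z\in\HH),
\]
and $R_N(x)$ has the same sign as $g_N$ for all $x>0$. The following are Theorems 2.1--2.3 of \cite{Nemes}.

\begin{theorem}\label{thmtheta}
Let $|\nu|\le\frac32$. Then $\theta_\nu$ continues analytically to $\HH$, and $\sum_{n\ge1}t_n(\nu)z^{1-2n}$ envelops $\theta_\nu(z)-z+(\frac12\nu+\frac14)\pi$ in $\HH$. Each $t_n(\nu)$ is a polynomial of degree $n$ in $\nu^2$, and $(-1)^nt_n(\nu)$ is positive, zero or negative according as $|\nu|<\frac12$, $|\nu|=\frac12$ or $\frac12<|\nu|\le\frac32$.
\end{theorem}

\begin{theorem}\label{thmX}
Let $|\nu|<\frac12$. Then $X_\nu$ continues analytically to $\HH$, and $\sum_{n\ge1}c_n(\nu)w^{1-2n}$ envelops $X_\nu(w)-w$ in $\HH$. Each $c_n(\nu)$ is a polynomial of degree $n$ in $\nu^2$, and $(-1)^nc_n(\nu)<0$.
\end{theorem}

\begin{theorem}\label{thmT}
The function $T$ continues analytically to $\HH$, and $\sum_{n\ge1}T_nw^{1-2n}$ envelops $w^{1/3}T(w)-w$ in $\HH$. Each $T_n$ is rational, and $(-1)^nT_n<0$.
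\end{theorem}

After division by $w$, the last theorem says that the $N$th remainder of $w^{-2/3}T(w)\sim1+\sum_{n\ge1}T_nw^{-2n}$ is at most $|T_N||w|^{-2N}\sigma(w)$ in modulus, which is the form given in \cite{Nemes}. Theorems \ref{cyl} and \ref{airy} follow from \eqref{zeros} on taking $w=\beta_{\nu,\kappa}$ and $w=\gamma_\kappa$.

\section{Proof of Theorem \ref{thmtheta}}\label{S3}

As in network theory, we call $f$ \emph{positive real} if it maps $\HH$ analytically into $\HH$ and is real on $(0,\infty)$. Our first lemma will supply all the error bounds. It is classical in substance, being Cauer's representation \cite{Cauer} combined with a special case of the Hamburger--Nevanlinna theorem \cite[Theorem 3.2.1]{Akhiezer}.

\begin{lemma}\label{envelop}
Let $f$ be positive real, with $f(x)\sim f_0x+\sum_{n\ge1}f_nx^{1-2n}$ as $x\to+\infty$. Suppose that $f(x)-f_0x$ is positive and bounded for $x>0$. Then $(-1)^nf_n<0$ for all $n\ge1$, and $\sum_{n\ge1}f_nz^{1-2n}$ envelops $f(z)-f_0z$ in $\HH$.
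\end{lemma}

\begin{proof}
By Herglotz's theorem \cite[Ch.~7]{ABR}, the positive harmonic function $\Re f$ has the form
\[
\Re f(x+\im y)=bx+\int_{\mathbb R}\frac{x\,\d\mu(s)}{x^2+(y-s)^2},
\]
where $b\ge0$ and $\mu$ is a non-negative measure with $\int_{\mathbb R}(1+s^2)^{-1}\d\mu(s)<\infty$. Taking $y=0$ gives
\[
f(z)=bz+\frac1z\int_{\mathbb R}\frac{\d\mu(s)}{1+(s/z)^2}
\]
for $z>0$, and hence on $\HH$ by the identity theorem. By dominated convergence, $b=\lim_{x\to+\infty}f(x)/x=f_0$. We claim that the remainders of $f(z)-f_0z$ and the coefficients are given by
\begin{equation}\label{moments}
R_N(z)=\frac{(-1)^{N-1}}{z^{2N-1}}\int_{\mathbb R}\frac{s^{2N-2}\,\d\mu(s)}{1+(s/z)^2},\qquad
f_N=(-1)^{N-1}\int_{\mathbb R}s^{2N-2}\,\d\mu(s).
\end{equation}
We have just proved the first formula for $N=1$. If it holds for some $N$, the second follows by monotone convergence, since $x^{2N-1}R_N(x)\to f_N$ as $x\to+\infty$. Subtracting $f_Nz^{1-2N}$ from $R_N(z)$ then gives the first formula for $N+1$. This proves \eqref{moments}.

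The measure $\mu$ is not concentrated at $0$, for otherwise $f(x)-f_0x=f_1/x$ could not be both positive and bounded. So both integrals in \eqref{moments} are positive for $z>0$, which gives the signs. The bound for $R_N(z)$ follows from $|1+(s/z)^2|\ge1/\sigma(z)$, which holds because $1/\sigma(z)$ is the distance from $-1$ to the ray $\{r/z^2:r\ge0\}$.
\end{proof}

The second lemma is the key step. For real $z$, the idea of using the argument of Hankel's integrand is already present in the work of Schafheitlin and Watson \cite[\S15.33]{Watson}. We apply it to every $z\in\HH$.

\begin{lemma}\label{phase}
Let $|\nu|\le\frac32$. The function $P(x)=x-\Theta_\nu(x)$ continues analytically to $\HH$, where
\[
0<\Re P<\pi\ \text{ if }|\nu|<\tfrac12,\qquad P=0\ \text{ if }|\nu|=\tfrac12,\qquad -\pi<\Re P<0\ \text{ if }\tfrac12<|\nu|\le\tfrac32.
\]
\end{lemma}

\begin{proof}
By evenness we may take $\nu\ge0$. Put $\lambda=\nu-\frac12\in[-\frac12,1]$. The functions
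\[
h_\pm(z)=\frac1{\Gamma(\lambda+1)}\int_0^\infty\e^{-t}t^\lambda\left(1\pm\frac{\im t}{2z}\right)^{\lambda}\d t
\]
are analytic in $\HH$, and Hankel's formula \cite[\S6.12]{Watson} states that
\begin{equation}\label{Hankel}
H_\nu^{(1)}(x)=\sqrt{\frac2{\pi x}}\,\e^{\im\left(x-\frac12\nu\pi-\frac14\pi\right)}h_+(x)\qquad(x>0).
\end{equation}
For $z\in\HH$ and $t>0$, the number $1+\im t/(2z)$ lies in the open upper half-plane and $1-\im t/(2z)$ in the open lower one. The power $\lambda$ interchanges these half-planes if $-\frac12\le\lambda<0$, and maps each into itself if $0<\lambda\le1$. Integrating, we find that throughout $\HH$
\[
\Im h_+<0<\Im h_-\quad\text{if }\lambda<0,\qquad\Im h_-<0<\Im h_+\quad\text{if }\lambda>0,
\]
while $h_\pm=1$ if $\lambda=0$. Hence
\[
Q(z)=\frac{\log h_-(z)-\log h_+(z)}{2\im}
\]
is analytic in $\HH$, and has the properties claimed for $P$, since $\Re Q=\frac12(\arg h_--\arg h_+)$.

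It remains to show that $Q(x)=P(x)$ for $x>0$. Here $h_-(x)=\overline{h_+(x)}$, so $Q(x)=-\arg h_+(x)$. By \eqref{Hankel}, the continuous function $\Theta_\nu(x)-x+Q(x)$ is a constant multiple of $2\pi$. Letting $x\to0+$ shows that its modulus is at most $\frac12|\lambda|\pi+\pi<2\pi$, so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmtheta}]
By \eqref{classical}, $P(x)\sim-\sum_{n\ge1}t_n(\nu)x^{1-2n}$. Apply Lemma \ref{envelop}, with $f_0=0$, to $f=P$ if $|\nu|<\frac12$ and to $f=-P$ if $\frac12<|\nu|\le\frac32$. If $|\nu|=\frac12$, all coefficients and remainders vanish. For the degree of $t_n(\nu)$, see Appendix \ref{App}.
\end{proof}

\section{Proof of Theorem \ref{thmX}}\label{S4}

We invert the phase by writing $\Theta_\nu(z)=w$ as the fixed point equation $z=w+P(z)$. This device is used by Belinschi and Bercovici in free probability \cite{BB}, \cite[Theorem 2.1]{Belinschi}. Since $\Re P$ is bounded, a contraction estimate in the spirit of Earle and Hamilton \cite{EH} is enough here.

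\begin{lemma}\label{invert}
Let $P$ be analytic in $\HH$ with $0<\Re P<\pi$. For each $w\in\HH$, the equation $z=w+P(z)$ has exactly one solution $z\in\HH$, and this solution is an analytic function of $w$.
\end{lemma}

\begin{proof}
Since $P$ maps $\HH$ into itself, the Schwarz--Pick lemma gives $|P'(z)|\le\Re P(z)/\Re z$. The self-map $\varphi(z)=w+P(z)$ of $\HH$ therefore satisfies
\[
\frac{|\varphi'(z)|}{\Re\varphi(z)}\le\frac{\Re P(z)}{\Re w+\Re P(z)}\cdot\frac1{\Re z}\le\frac{\pi}{\Re w+\pi}\cdot\frac1{\Re z}.
\]
So $\varphi$ is a strict contraction for the complete hyperbolic metric $|\d z|/\Re z$ on $\HH$, and it has exactly one fixed point. In other words, $z\mapsto z-P(z)$ is an analytic bijection from the open set $\{z\in\HH:z-P(z)\in\HH\}$ onto $\HH$. Its inverse is then analytic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmX}]
Take $P$ from Lemma \ref{phase}. For $w>0$, the positive number $X_\nu(w)$ solves $z=w+P(z)$. By Lemma \ref{invert}, $X_\nu$ thus extends to a positive real function. Moreover,
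\begin{equation}\label{Xbound}
0<X_\nu(w)-w=P(X_\nu(w))<\pi\qquad(w>0).
\end{equation}
In view of \eqref{realasymp}, Lemma \ref{envelop} applies to $f=X_\nu$ with $f_0=1$. For the degree of $c_n(\nu)$, see Appendix \ref{App}.
\end{proof}

\section{Proof of Theorem \ref{thmT}}\label{S5}

We use the familiar fact that a weighted geometric mean of positive real functions is positive real (compare \cite[Ch.~7]{SSV}).

\begin{proof}[Proof of Theorem \ref{thmT}]
By Section \ref{S4}, $Z(w)=\frac32X_{1/3}(\frac23w)$ is positive real, so $T=Z^{2/3}$ is analytic in $\HH$. The function $f(w)=w^{1/3}T(w)=w^{1/3}Z(w)^{2/3}$ is also positive real, because
\[
|\arg f(w)|\le\tfrac13|\arg w|+\tfrac23|\arg Z(w)|<\tfrac\pi2.
\]
For $w>0$, \eqref{Xbound} gives $w<f(w)<Z(w)<w+\frac32\pi$. In view of \eqref{realasymp}, Lemma \ref{envelop} applies with $f_0=1$. For the rationality of $T_n$, see Appendix \ref{App}.
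\end{proof}

\section{Discussion}\label{S6}

The proof is short because the measure in \eqref{moments} never has to be identified. Its positivity comes from the mapping property, and the finiteness of its moments comes from the classical expansion on the real axis. The longer argument in \cite{Nemes} does identify it: for $X_\nu$, the density is $\pi^{-1}\Re X_\nu(\im s)$. The theorems do not require this information.

The exponent $\frac23$ plays no special role in Section \ref{S5}. For any $|\nu|<\frac12$ and $0<p\le1$, the same argument applies to $w^{1-p}X_\nu(w)^p$. Hence the expansion of $j_{\nu,\kappa}^{\,p}$ is enveloping whenever $\beta_{\nu,\kappa}>0$.

For $\frac12<|\nu|\le\frac32$, the real part of $P$ is negative and Lemma \ref{invert} no longer applies. We therefore make no claim about the zeros in that range. The same obstacle, with $\nu=\frac23$, arises for the conjectures in \cite{FO} on the zeros of $\Ai'$ and $\Bi'$.

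\appendix

\section{}\label{App}

We verify the algebraic assertions about the coefficients, by a condensed form of the argument in \cite[Appendix A]{Nemes}. All series below are formal power series in $y$. By \cite[Eq.~10.18.17]{DLMF}, the asymptotic expansion of $\frac\pi2xM_\nu^2(x)$ is the bracketed series below with $y=x^{-2}$. Taking its reciprocal, integrating termwise and comparing with \eqref{classical}, we obtain
\[
1+\sum_{n=1}^\infty(1-2n)t_n(\nu)y^n=\Bigg[\sum_{n=0}^\infty\binom{2n}{n}\frac{y^n}{4^n}\prod_{k=1}^n\left(\nu^2-\left(k-\tfrac12\right)^2\right)\Bigg]^{-1}.
\]
Thus $t_n(\nu)$ is a polynomial in $\nu^2$ of degree at most $n$, with rational coefficients. If only the terms in $(\nu^2y)^n$ are kept, the right-hand side becomes $(1-\nu^2y)^{1/2}$, whose non-constant terms all have negative coefficients. So the coefficient of $\nu^{2n}$ in $t_n(\nu)$ is positive.

By Lagrange's inversion formula, $(1-2n)c_n(\nu)$ is the coefficient of $y^n$ in $\big(1+\sum_{k\ge1}t_k(\nu)y^k\big)^{2n-1}$. This is a non-empty sum of products $t_{k_1}(\nu)\cdots t_{k_r}(\nu)$ with $k_1+\dots+k_r=n$, each of degree $n$ in $\nu^2$ with positive leading coefficient. Hence $c_n(\nu)$ has degree exactly $n$ in $\nu^2$, and its coefficients are rational. Finally, the definition of $T$ gives
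\[
1+\sum_{n=1}^\infty T_ny^n=\bigg(1+\sum_{n=1}^\infty\left(\tfrac94\right)^nc_n\left(\tfrac13\right)y^n\bigg)^{2/3},
\]
so every $T_n$ is rational.

\end{document}
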